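\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\nm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\sd}{\mathrm{sd}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
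\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{\large\textbf{COUNTING ARTIN REPRESENTATIONS AND ALGEBRAIC TORI\\ OVER $\Q$ IN EVERY DIMENSION}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n$ we show that the number of $n$-dimensional Artin representations of $\Q$ of conductor at most $X$ is asymptotic to $c_nX^2(\log X)^{n-1}$. For $n\ge2$, the number of self-dual ones is asymptotic to $c_n'X^{3/2}(\log X)^{\lfloor n/2\rfloor-1}$, and for even $n$ the number of irreducible self-dual ones is asymptotic to $\gamma_nX^{3/2}$. All constants are explicit. These are the analogues over $\C$ and $\R$ of Lee's conjecture on counting tori, and they answer Rohrlich's density question over $\Q$ in all dimensions. We also show that Artin's holomorphy conjecture holds for almost all irreducible representations of each dimension. For tori we obtain the conjectured power of $X$. The proofs use Vojta's truncated height inequality, whose proof has been announced by OpenAI.
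\end{abstract}

\section{Introduction}

We regard number fields as subfields of $\overline{\Q}\subset\C$. For a number field $K$, write $D_K$, $h_K$, $\Reg_K$ and $\kappa_K$ for its absolute discriminant, class number, regulator and the residue of $\zeta_K$ at $1$. Its Galois closure is $K^c$ and its absolute Galois group is $G_K$. Implied constants may depend on $\eps$ and on the degrees and dimensions involved.

Let $N_n^{\tor}(X)$ count the $n$-dimensional tori over $\Q$ of Artin conductor at most $X$, up to isomorphism. Let $N_n^{\tor}(X;H)$ count those for which $G_\Q$ acts on the character lattice with image conjugate to $H\le\GL_n(\Z)$. Lee proposed the following extensions of the conjectures of Linnik and Malle. The second is a case of a question of Ellenberg and Venkatesh \cite{EV05}.

\begin{conjecture}\label{conj}(\cite{Lee21a})
\begin{enumerate}
\item $N_n^{\tor}(X)$ is asymptotic to a positive multiple of $X(\log X)^{n-1}$.
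\item For finite $H\ne1$, put $a(H):=\min_{1\ne h\in H}\operatorname{rank}(h-1)$. Then $N_n^{\tor}(X;H)$ is asymptotic to a positive multiple of $X^{1/a(H)}(\log X)^{b(H)-1}$, for an explicit integer $b(H)$.
\end{enumerate}
\end{conjecture}

The bound $N_n^{\tor}(X)\ll X^{1+\eps}$ was proved for $n=2$ in \cite{Lee21a} and for $n=3$ in \cite{Lee21b}, by going through the finite subgroups of $\GL_n(\Z)$. For general $n$, the exponent $\exp(O((\log n)^2))$ was obtained in \cite{Lee26}.

Up to isogeny, a torus is an Artin representation with rational coefficients. It is therefore natural to ask the same question with real or complex coefficients. Then infinitely many Galois groups occur in a single dimension. Write $C(\rho)$ for the Artin conductor, and let $N_n^{\Art}(X)$ be the number of isomorphism classes of continuous $\rho:G_\Q\to\GL_n(\C)$ with $C(\rho)\le X$. Let $N_n^{\sd}(X)$, $N_n^{\irr}(X)$ and $N_n^{\irr,\sd}(X)$ count those which are self-dual, irreducible, or both.

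Rohrlich \cite{Roh13} asked whether self-dual representations have density zero in each dimension. Over $\Q$ he proved this for $n\le2$, using Siegel's mean value theorem for class numbers \cite{Sie44} to count dihedral representations. For $n=3$ he proved it under a weak form of Malle's conjecture.

We determine the asymptotics in all dimensions. Our results depend on Vojta's truncated height inequality (Theorem \ref{vojta}), which we quote from \cite{JOP26}. We have not checked its announced proof \cite{Ope26}. A reader who does not wish to rely on it should read Theorems \ref{thmA}--\ref{thmC} as conditional on Vojta's conjecture.

\begin{theorem}\label{thmA}(Theorems \ref{total}, \ref{totalsd})
\begin{enumerate}
\item For every $n\ge1$,
$$N_n^{\Art}(X)\sim\frac{1}{2\,n!\,(n-1)!}\Big(\frac{36}{\pi^4}\Big)^nX^2(\log X)^{n-1}.$$
\item Let $n\ge2$ and $k=\lfloor n/2\rfloor$. Put $\beta_n=1$ for even $n$ and $\beta_n=1+\sum_{[K:\Q]=2}D_K^{-3/2}$ for odd $n$. Then
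$$N_n^{\sd}(X)\sim\frac{2\beta_n}{3\,k!\,(k-1)!}\Big(\frac{\pi}{24\zeta(3)^2}\Big)^kX^{3/2}(\log X)^{k-1}.$$
The same formula counts the representations which are defined over $\R$.
\end{enumerate}
\end{theorem}

Theorem \ref{thmA} is deduced from our main result, which concerns irreducible representations. A representation is \emph{monomial} if it is induced from a one-dimensional character.

\begin{theorem}\label{thmB}(Propositions \ref{class}, \ref{upper}, \ref{lower} and Theorem \ref{irrsd}) Let $n\ge2$.
\begin{enumerate}
\item If $n$ is odd, then $N_n^{\irr,\sd}(X)\ll X^{1+\eps}$. If $n=2m$, then $N_n^{\irr,\sd}(X)\sim\gamma_nX^{3/2}$, where
\begin{equation}\label{gamma}
\gamma_n=\frac{2}{3(4\pi)^m}\sum_F\frac{\kappa_F\,\zeta_F(2)}{|\Aut F|\;\zeta_F(3)^2\,D_F^{5/2}}
\end{equation}
and $F$ runs over the isomorphism classes of totally real fields of degree $m$.
\item We have $X^{5/3}\ll N_n^{\irr}(X)\ll X^2$, and only $O(X^{1+\eps})$ of these representations are not monomial.
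\end{enumerate}
\end{theorem}

Thus Rohrlich's question has a positive answer even among irreducible representations, where the self-dual ones have proportion $O(X^{-1/6})$. The $L$-function of an irreducible monomial representation of dimension $n\ge2$ is an entire Hecke $L$-function. Hence Artin's holomorphy conjecture holds for all but a proportion $O(X^{-2/3+\eps})$ of the irreducible representations of each dimension.

\begin{theorem}\label{thmC}(Section \ref{subtori}) We have $N_n^{\tor}(X;H)\ll X^{1/a(H)+\eps}$ for all $n$ and all finite $H\ne1$. In particular $N_n^{\tor}(X)=X^{1+o(1)}$.
\end{theorem}

Together with the lower bounds of \cite{Lee21b}, this gives the conjectured exponent for all $72$ nontrivial classes in $\GL_3(\Z)$. We do not prove Conjecture \ref{conj} itself. Over $\Q$, the Weyl groups contribute within a power of $\log X$ of the expected main term, and our bound for them loses $X^\eps$. Over $\R$ and $\C$ that loss is harmless.

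Vojta's inequality is used once, to bound the number of fields of given discriminant (Proposition \ref{mult}), as conjectured in \cite{Duk98}. We include a proof of this tool and claim no priority for it. The idea of getting a spacing estimate from Vojta's inequality on a power of a variety comes from McKinnon \cite{McK11} and Jeong, Oh and Park \cite{JOP26}. We apply it to the short vectors used by Schmidt \cite{Sch95}.

\section{Preliminaries}

\subsection{Known counting results}

The \emph{counting function} of a multiset $S\subset\R_{\ge1}$ is $\#\{s\in S:s\le X\}$. The next statement follows by partial summation; see \cite[Lemmas 3.1, 3.2]{Wan21}.

\begin{proposition}\label{prod}
Let $0<a'<a$.
\begin{enumerate}
\item Given finitely many multisets, suppose that $k$ of them have counting function $O(X^a)$ and the others $O(X^{a'})$. The number of tuples with product at most $X$ is $O(X^a(\log X)^{k-1})$.
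\item If $S$ has counting function $\sim AX^a$, the number of unordered $k$-tuples from $S$ with product at most $X$ is
$$\sim\frac{(aA)^k}{a\,k!\,(k-1)!}X^a(\log X)^{k-1}.$$
One further factor, from a multiset $S'$ with counting function $O(X^{a'})$, multiplies this by $\sum_{s\in S'}s^{-a}$.
\end{enumerate}
\end{proposition}

For a quadratic extension $K/F$, let $\fd_{K/F}$ be its discriminant and $\eta=\eta_{K/F}$ its character. Call $K/F$ a \emph{CM extension} if $F$ is totally real and $K$ is totally imaginary. For a prime $\fp$ of $F$ of norm $q$ and a function $f$ on $\{0,\pm1\}$, put
$$\mu_\fp(f):=\frac{q}{2(q+1)}\Big(\frac{f(1)}{1-q^{-1}}+\frac{f(-1)}{1+q^{-1}}\Big)+\frac{f(0)}{q+1}.$$
We use Datskovsky's mean value theorem with local conditions, rewritten by means of the class number formula.

\begin{proposition}\label{dat}(\cite{Dat93}) Let $F$ be totally real of degree $m$. Let $f_\fp$ be functions on $\{0,\pm1\}$, all but finitely many equal to $1$. As $K/F$ runs over CM extensions and $Y\to\infty$,
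$$\frac1Y\sum_{\nm\fd_{K/F}\le Y}L(1,\eta)\prod_\fp f_\fp(\eta(\fp))\longrightarrow\frac{\kappa_F}{2^m\zeta_F(2)}\prod_\fp\mu_\fp(f_\fp).$$
\end{proposition}

We also need the following classical facts.

\begin{proposition}\label{classical}
\begin{enumerate}
\item For fields of fixed degree, $\kappa_K\ll D_K^\eps$, $\Reg_K\gg1$ and $h_K\asymp D_K^{1/2}\kappa_K/\Reg_K$.
\item (Remak; see \cite{Sil84}) Only finitely many non-CM fields of a given degree have regulator below a given bound.
\item (\cite{Fri89}) Let $\theta>1/(2\sqrt e)=0.303\ldots$. There is $c>0$ such that, for all large $z$, at least $cz/\log z$ primes $p\le z$ have all prime factors of $p-1$ at most $z^\theta$.
\end{enumerate}
\end{proposition}

\subsection{Discriminants of number fields}

For a place $v$ of a number field $M$, let $|\cdot|_v$ extend the usual absolute value of $\Q_v$. Write $\sum'_v$ for a sum over places with weights $[M_v:\Q_v]/[M:\Q]$. Heights are absolute and logarithmic, and $d(M):=(\log D_M)/[M:\Q]$.

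Let $B$ be a divisor on a projective variety over a number field $E$, and fix a model away from a finite set $S$ of places. For $P\notin B$ and $M=E(P)$, put
$$N^{(1)}(B,P):=\frac1{[M:\Q]}\sum_w\log\nm w,$$
where $w$ runs over the finite places of $M$, not above $S$, at which $P$ reduces into $B$.

\begin{theorem}\label{vojta}(\cite[Theorem A]{Ope26}, as stated in \cite[Theorem 2.2]{JOP26}; conjectured in \cite{Voj98}) Let $V/E$ be a smooth projective variety, $B$ a reduced normal crossings divisor and $L$ a big line bundle. For $r\ge1$ and $\eps>0$ there is a proper closed subset $Z\supset B$ of $V$ such that
$$h_{K_V+B}(P)\le N^{(1)}(B,P)+d(E(P))+\eps h_L(P)+O(1)$$
for all $P\notin Z$ with $[E(P):E]\le r$.
\end{theorem}

We first turn this into a statement about tangent spaces.

\begin{lemma}\label{tangent}
Let $W\subset\A^N_{\overline\Q}$ be an irreducible closed subvariety of dimension $e\ge1$, let $\mathcal L$ be a finite set of linear forms, and let $r\ge1$. There is a proper closed subset $Z\subset W$, containing the singular locus, with the following property.

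Let $P\in W\setminus Z$ have algebraic integer coordinates and $[\Q(P):\Q]\le r$. Let $R\ge1$ be an integer divisible by every prime ramified in $\Q(P)$. Let $\phi_1,\dots,\phi_e$ be linear forms which are independent on the tangent space $T_PW$. Take a sufficiently large number field $M$, and define an $e\times N$ matrix $A_v$ for each place $v$ of $M$:
\begin{itemize}
\item If $v\nmid R\infty$, then $A_v$ is the coefficient matrix of the $\phi_i$.
\item If $v\mid R\infty$, choose any independent forms $\ell_1,\dots,\ell_N\in\mathcal L$, write $\phi_i=\sum_jc_{ij}\ell_j$, and put $A_v=(c_{ij}\ell_j(P))$.
\end{itemize}
Let $\|A_v\|$ be the largest $v$-adic absolute value of an $e\times e$ minor. Then
$$\sum\nolimits'_v\log\|A_v\|\ge-2\log R-h(P)-O_{W,\mathcal L,r}(1).$$
\end{lemma}

\begin{proof}
Resolve the closure of $W$ in $\mathbb P^N$. We obtain a smooth projective variety $V$ and a reduced normal crossings divisor $B$ which contains the preimage of the hyperplane at infinity and the zeros of every $\ell\in\mathcal L$ with $\ell|_W\ne0$. Let $E$ be a number field over which all this is defined. Apply Theorem \ref{vojta} with $\eps=1$ and $L$ the pullback of $\OO(1)$. Let $Z$ contain the image of the exceptional set and the locus over which the resolution is not an isomorphism.

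Fix adelic metrics on $K_V$ and $\OO(B)$, and let $\lambda_v$ be the local Weil function of $B$ at $P$. The places above $R$ contribute at most $\log R$ to $N^{(1)}(B,P)$. The others contribute at most $\sum'_{v\nmid R\infty}\lambda_v+O(1)$. Since $E(P)$ has bounded degree, it is tamely ramified at all large primes, so $d(E(P))\le\log R+O(1)$. Theorem \ref{vojta} therefore gives
\begin{equation}\label{v1}
h_{K_V}(P)+\sum\nolimits'_{v\mid R\infty}\lambda_v\le2\log R+h(P)+O(1).
\end{equation}

Let $\xi$ generate $\bigwedge^eT_PW$, the fibre of $-K_V$ at $P$. Then $\sum'_v\log\|\xi\|_v=h_{K_V}(P)+O(1)$. Put $t=(\phi_1\wedge\dots\wedge\phi_e)(\xi)\ne0$. Below, $c_v$ denotes constants which are independent of $P$, depend only on the place of $E$ below $v$, and are almost all $1$.

The coordinate forms $dz_{j_1}\wedge\dots\wedge dz_{j_e}$ have poles only at infinity, and $P$ is integral. Hence
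$$|t|_v\le c_v\|A_v\|\,\|\xi\|_v\qquad(v\nmid R\infty).$$
For $v\mid R\infty$, expand $\phi_1\wedge\dots\wedge\phi_e$ in terms of the $\ell_j$. Terms involving a form with $\ell_j|_W=0$ vanish on $\xi$. Each remaining term is a minor of $A_v$ times $d\log\ell_{j_1}\wedge\dots\wedge d\log\ell_{j_e}$, which is a global section of $K_V+B$. Hence
$$|t|_v\le c_v\|A_v\|\,\|\xi\|_v\exp(\lambda_v)\qquad(v\mid R\infty).$$
The product formula for $t$ and (\ref{v1}) complete the proof.
\end{proof}

\begin{proposition}\label{mult}
There are $O(D^\eps)$ number fields of degree $n$ with $D_K=D$. Consequently $\sum_{[K:\Q]=n}D_K^{-s}$ converges for $s>1$, and there are $O(R^\eps)$ fields of degree $n$ unramified at the primes not dividing $R$.
\end{proposition}

\begin{proof}
The consequences follow because the exponent of a prime in $D_K$ is bounded in terms of $n$. We prove the first assertion by induction on $n$, the case $n=1$ being trivial. Suppose that for some $\eps>0$ and infinitely many $D$ there are more than $D^\eps$ such fields.

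\emph{Short vectors.} For each $K$ choose a maximal proper subfield $K_0$. As $D_{K_0}\mid D$, there are $O(D^{\eps/4})$ possibilities for $K_0$. Number the embeddings $x\mapsto x^{(s)}$ of $K$, starting with the inclusion, so that those which agree on $K_0$ form consecutive blocks. This places $K$ in the Euclidean space $\C^n$. The lattice
$$\Lambda=\{x\in\OO_K:\Tr_{K/K_0}x=0\}$$
spans the subspace $U\subset\C^n$ of vectors with sum zero on each block. Let $x$ be a shortest nonzero vector of $\Lambda$. Then $K=K_0(x)$. Minkowski's second theorem gives $u\in\OO_K\setminus K_0$ with $\|u\|\ll D^{1/2}$. Comparing $x$ with $[K:K_0]u-\Tr_{K/K_0}u$, we get $1\le\|x\|\ll D^{1/2}$.

The dual of $\Lambda$ under the trace form is the projection to $U$ of the inverse different $\OO_K^\vee$. After multiplication by $[K:K_0]$ it lies in $\OO_K^\vee$. The trace form differs from the Euclidean inner product by coordinatewise conjugation. So Mahler's transference theorem gives elements $y\in\OO_K^\vee$ with $\|y\|\ll\|x\|^{-1}$ whose linear forms
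$$\phi_y(z)=\sum_sy^{(s)}z_s$$
span the dual of $U$.

\emph{Clusters.} Put $\delta=D^{-\eps/(8n)}$. Sort the fields by $K_0$, by the power $\lambda$ of $2$ with $\lambda\le\|x\|<2\lambda$, and by the position of $x/\lambda$ in $\C^n$ up to distance $\delta$. There are $O(D^{\eps/2}\log D)$ classes. We obtain finite sets $T_D$ of vectors $x$, with $|T_D|\to\infty$, whose members have distinct first coordinates and mutual distances at most $\delta\lambda$. After passing to a subsequence, $U$ is the same for all $D$.

Fix $k$ with $(k-n)\eps/(8n)>3$. Taking first coordinates maps $\bigcup_DT_D^k\subset U^k$ onto a Zariski dense subset of $\A^k$. Hence the closure of $\bigcup_DT_D^k$ has an irreducible component $W\subset U^k$ of dimension $e\ge k$, and these tuples are dense in $W$.

Apply Lemma \ref{tangent} with $r=(n!)^k$ and with $\mathcal L$ the set of linear forms whose nonzero coefficients are $n!$-th roots of unity. For arbitrarily large $D$ there is a point $P=(x_1,\dots,x_k)\in T_D^k$ in $W\setminus Z$. Take $R=n!D$. Choose $\phi_1,\dots,\phi_e$ among the forms $\phi_y$ on the $k$ factors. It remains to choose the bases and estimate $A_v$.

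\begin{itemize}
\item If $v\nmid R\infty$, the $y^{(s)}$ are integral at $v$, so $\|A_v\|\le1$.

\item If $v\mid p$ with $p\le n$, take the coordinate forms. The exponents of the different are bounded, so $\|A_v\|\ll1$.

\item Suppose $v\mid p$, $p\mid D$ and $p>n$. For each of the $k$ fields, $K\otimes\Q_p^{\mathrm{ur}}$ is a product of fields $\Q_p^{\mathrm{ur}}(\varpi)$ with $\varpi^f=p$. The embeddings of such a factor are $\varpi\mapsto\zeta^s\varpi$, where $\zeta$ is a primitive $f$-th root of unity. On the corresponding coordinates take $\ell_a(z)=\sum_s\zeta^{-as}z_s$ for $0\le a<f$. In this factor $x=\sum_a\alpha_a\varpi^a$ and $y=\sum_a\beta_a\varpi^{-a}$, with integral $\alpha_a,\beta_a\in\Q_p^{\mathrm{ur}}$. Thus $\ell_a(x)=f\alpha_a\varpi^a$, while the coefficient of $\ell_a$ in $\phi_y$ is $\beta_a\varpi^{-a}$. All entries of $A_v$ are integral, so $\|A_v\|\le1$.

\item Suppose $v\mid\infty$. An embedding $M\to\C$ inducing $v$ permutes the coordinates of each $x_i$. So there are permutations $\pi_i$ with $|x_i^{(s)}-x_1^{(\pi_is)}|_v\le\delta\lambda$. Take the $n$ forms $z_{1,s}$ together with the forms $z_{i,s}-z_{1,\pi_is}$ for $i\ge2$. The first $n$ columns of $A_v$ are $O(1)$ and the others are $O(\delta)$. Hence $\|A_v\|\ll\delta^{e-n}$.
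\end{itemize}
Since $h(P)\le\frac12\log D+O(1)$, Lemma \ref{tangent} gives $\delta^{e-n}\gg D^{-5/2}$, with a constant independent of $D$. But $\delta^{e-n}\le D^{-3}$, a contradiction.
\end{proof}

\subsection{Analytic preliminaries}

Let $K$ have degree $n$, and let $I_K(T)$ be the number of ideals of $\OO_K$ of norm at most $T$. Mellin inversion and the convexity bound for $\zeta_K$ on $\operatorname{Re}s=1/2$ give
\begin{equation}\label{riesz}
\sum_{\nm\fa\le T}\Big(1-\frac{\nm\fa}{T}\Big)^n=\frac{\kappa_KT}{n+1}+O(D_K^{1/4+\eps}T^{1/2}).
\end{equation}
Using this with $2T$ in place of $T$ when $T\ge D_K$, and the divisor bound otherwise, we get
\begin{equation}\label{ideals}
I_K(T)\ll D_K^\eps T.
\end{equation}
The next lemma will let us sum Proposition \ref{dat} over all base fields.

\begin{lemma}\label{uniform}
Uniformly in the field $F$ of degree $m$,
$$\sum_{[K:F]=2,\ D_K\le Y}\kappa_K\ll YD_F^{-3/2+\eps}.$$
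\end{lemma}

\begin{proof}
Since $D_F^2\mid D_K$, Proposition \ref{mult} shows that the sum has $O(Y^{1+\eps}D_F^{-2})$ terms. This settles the case $Y\le D_F^{4m+4}$. Otherwise put $T=Y^{3/4}$. By (\ref{riesz}), $\kappa_K\ll I_K(T)/T+Y^{-1/9}$. So it is enough to prove
\begin{equation}\label{u1}
\sum_KI_K(T)\ll TYD_F^{-3/2+\eps}.
\end{equation}

Let $\Lambda\subset\OO_K$ be the kernel of $\Tr_{K/F}$. The orthogonal sum $\OO_F\oplus\Lambda$ contains $2\OO_K$, so $\Lambda$ has covolume $\asymp(D_K/D_F)^{1/2}$. Let $w$ be a shortest nonzero vector of $\Lambda$. Then $\Delta=w^2\in\OO_F$ determines $K$, and its conjugates are $O((D_K/D_F)^{1/m})$. Thus $\Delta$ lies in a fixed ball $\mathcal B\subset F\otimes\R$ of radius $\asymp(Y/D_F)^{1/m}$. The conductor $\mathfrak g\subset\OO_F$ of the order $\OO_F[w]$ satisfies $(4\Delta)=\mathfrak g^2\fd_{K/F}$, so $\nm\mathfrak g\ll D_F^{1/2}$.

Each ideal of $\OO_K$ is uniquely $\fb\mathfrak A$, where $\fb$ is an ideal of $\OO_F$ and $\mathfrak A$ is divisible by no prime of $\OO_F$. Put $\fa=\nm_{K/F}\mathfrak A$. Then $\OO_K/\mathfrak A=\OO_F/\fa$, and the image $u$ of $w$ satisfies $u^2\equiv\Delta\pmod\fa$. The pair $(\fa,u)$ determines $\mathfrak A$ away from $\mathfrak g$, and leaves at most two choices at each prime dividing $\mathfrak g$. Therefore
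$$\sum_KI_K(T)\ll D_F^\eps\sum_{\nm(\fa\fb^2)\le T}\ \sum_{u\bmod\fa}\#\{\Delta\in\OO_F\cap\mathcal B:\Delta\equiv u^2\bmod\fa\}.$$

Multiply a shortest vector of $\fa$ by a reduced basis of $\OO_F$. This shows that all successive minima of $\fa$ are $O((\nm\fa)^{1/m}D_F)$. As $Y>D_F^{4m+4}$, they are at most a constant times the radius of $\mathcal B$. So the innermost count is $O(YD_F^{-3/2}/\nm\fa)$. By (\ref{ideals}) there are $O(D_F^\eps T)$ pairs $(\fa,\fb)$, and (\ref{u1}) follows.
\end{proof}

\section{Classification of irreducible Artin representations}

In this section we describe all but $O(X^{1+\eps})$ of the irreducible representations of a fixed dimension $n\ge2$. No list of finite linear groups is needed. Recall that
$$C(\Ind_K^\Q\sigma)=D_K^{\dim\sigma}\nm\ff(\sigma),$$
where $\ff(\sigma)$ is the conductor of an Artin representation $\sigma$ of $G_K$.

\begin{lemma}\label{bounded}
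Fix $J$. Consider the $n$-dimensional representations $\rho=\Ind_K^\Q\sigma$, where $\sigma$ has dimension at least $2$ and projective image of order at most $J$. We allow $\rho$ and $\sigma$ to be reducible. The number of such $\rho$ with $C(\rho)\le X$ is $O_J(X^{1+\eps})$.
\end{lemma}

\begin{proof}
Fix $e=\dim\sigma$ and $Q=C(\rho)$. The field $K$ and the extension of $K$ cut out by the projective representation have bounded degree and are unramified outside $Q$. By Proposition \ref{mult}, there are $O(Q^\eps)$ choices for $K$, the projective representation up to conjugacy, and $\ff=\ff(\sigma)$. Fix these data and one representation $\sigma_0$ realizing them. Every other one is $\sigma_0\otimes\chi$, for a character $\chi$ unramified at the primes not dividing $\ff$.

Let $\fp^a\,\|\,\ff$ and $b=\lfloor a/e\rfloor$. In terms of the upper ramification groups $G^u$ at $\fp$,
$$a=\int_{-1}^\infty\operatorname{codim}(\sigma_0\otimes\chi)^{G^u}\,du.$$
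If $G^b$ fixed no nonzero vector, the integral would be at least $e(b+1)>a$. So $\chi^{-1}|_{G^b}$ is one of the at most $e$ characters occurring in $\sigma_0|_{G^b}$. By local class field theory, $G^b$ corresponds to the $b$-th unit group. Hence $\chi$ has at most $e\,(\nm\fp)^b$ possible restrictions to the local units.

These restrictions determine $\chi$ up to a character of the narrow class group, which has order $O(D_K)$. So there are $O(Q^\eps q)$ choices of $\chi$, where $q=D_K\prod_{\fp\mid\ff}(\nm\fp)^b$. As $e\ge2$, we have $q^2\mid Q$. The total is
$$\ll X^\eps\sum_{Q\le X}\sum_{q^2\mid Q}q\ll X^{1+2\eps}.\qedhere$$
\end{proof}

A \emph{pair} $(K,\chi)$ consists of a field of degree $n$ and a character of $G_K$ of finite order. Its conductor is $C(\Ind_K^\Q\chi)=D_K\nm\ff(\chi)$. The group $G_\Q$ acts on pairs by conjugation. The space $\Ind_K^\Q\chi$ is a sum of $n$ lines which $G_\Q$ permutes transitively, and $G_{K^c}$ acts on them by characters $\chi_1,\dots,\chi_n$. Call the pair \emph{regular} if $\chi_1^{n!},\dots,\chi_n^{n!}$ are distinct.

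\begin{proposition}\label{class}
\begin{enumerate}
\item If $(K,\chi)$ is regular, then $\Ind_K^\Q\chi$ is irreducible and determines the pair up to conjugation. Moreover, no nontrivial automorphism of $K$ fixes $\chi$.
\item There are $O(X^{1+\eps})$ irregular pairs of conductor at most $X$.
\item All but $O(X^{1+\eps})$ of the irreducible representations of dimension $n$ and conductor at most $X$ are induced from regular pairs.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item The $\chi_i$ are distinct and permuted transitively. This gives irreducibility and the last assertion. Suppose that $(K',\chi')$ induces the same representation. The subgroup $\Gamma=G_{K^c}\cap G_{K'^c}$ is normal in $G_{K^c}$, of index dividing $n!$. Hence the $\chi_i$ remain distinct on $\Gamma$, and the representation has exactly $n$ lines stable under $\Gamma$. Both pairs arise from the stabilizer of one of these lines, so they are conjugate.

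\item For an irregular pair, group the lines according to $\chi_i^{n!}$. The resulting blocks are permuted transitively and have size at least $2$. Thus $\Ind_K^\Q\chi$ is induced from the representation $\sigma$ of the stabilizer of one block. On this block, $G_{K^c}$ acts by diagonal matrices whose $n!$-th powers are scalar. So $\sigma$ has projective image of bounded order, and Lemma \ref{bounded} leaves $O(X^{1+\eps})$ representations $\rho$. For each $\rho$ there are $O(X^\eps)$ choices of $K$, by Proposition \ref{mult}. Then there are at most $n$ choices of $\chi$, since $\chi$ occurs in $\rho|_{G_K}$.

\item By Jordan's theorem, the image of an irreducible $\rho$ has an abelian normal subgroup $A$ of index bounded in terms of $n$. By Clifford's theorem, $\rho$ is induced from the representation $\sigma$ on an $A$-isotypic component. Since $A$ acts on $\sigma$ by scalars, the projective image of $\sigma$ has bounded order. If $\dim\sigma\ge2$, use Lemma \ref{bounded}. If $\dim\sigma=1$, use (2).\qedhere
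\end{enumerate}
\end{proof}

\section{Counting Artin representations and tori}

\subsection{Complex case}

\begin{proposition}\label{upper}
$N_n^{\irr}(X)\ll X^2$ for every $n\ge2$.
\end{proposition}

\begin{proof}
A field $K$ of degree $n$ has at most $2^nh_K\nm\ff$ finite order characters of conductor $\ff$. By (\ref{ideals}), the number of pairs of conductor at most $X$ is
$$\ll\sum_Kh_K\sum_{\nm\ff\le X/D_K}\nm\ff\ll X^2\sum_KD_K^{-3/2+\eps}.$$
The last sum converges by Proposition \ref{mult}. Now apply Proposition \ref{class}(3).
\end{proof}

\begin{theorem}\label{total}
Theorem \ref{thmA}(1) holds.
\end{theorem}

\begin{proof}
The conductors of primitive Dirichlet characters have generating series $\zeta(s-1)/\zeta(s)^2$, so $N_1^{\Art}(X)\sim18X^2/\pi^4$. By Proposition \ref{prod}(2), the sums of $n$ characters give the stated main term. Every other representation has at most $n-1$ irreducible constituents. By Propositions \ref{upper} and \ref{prod}(1), these contribute $O(X^2(\log X)^{n-2})$.
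\end{proof}

\subsection{Lower bound for irreducible representations}

We use the method of Erd\H{o}s \cite{Erd35} of multiplying primes $p$ for which $p-1$ is smooth. Ambrose \cite{Amb14} used this method for ray class characters in connection with Rohrlich's problem.

\begin{proposition}\label{lower}
$N_n^{\irr}(X)\gg X^{5/3}$ for every $n\ge2$.
\end{proposition}

\begin{proof}
Let $c$ be given by Proposition \ref{classical}(3) for $\theta=0.31$. Fix $r$ linearly disjoint cyclic fields of degree $n$, where $(1-1/n)^r<c/2$. Let $D_0$ be the largest of their discriminants, and put
$$Y=X/D_0,\qquad z=(\log Y)^{1/0.32},\qquad k=\lfloor\log Y/\log z\rfloor.$$
The primes which split completely in none of these fields have density less than $c/2$. So for one of the fields, $K$, there is a set $\mathcal P$ of $\gg z/\log z$ completely split primes $p\in(z/\log z,z]$ for which $p-1$ has no prime factor above $z^\theta$. The least common multiple $L$ of these $p-1$ satisfies $L\le z^{z^\theta}=Y^{o(1)}$.

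Choose one prime of $K$ above each $p\in\mathcal P$, and let $\ff$ be a product of $k$ distinct chosen primes. There are at least $(|\mathcal P|/k)^k=Y^{0.68+o(1)}$ such ideals, and $Y^{1-o(1)}\le|(\OO_K/\ff)^\times|\le\nm\ff\le Y$. The group $(\OO_K/\ff)^\times$ is killed by $L$, so the image of $\OO_K^\times$ in it has order at most $L^n$. Hence there are $Y^{1-o(1)}$ ray class characters modulo $\ff$.

At most $h_K2^kY^{1-\eps}$ of them have conductor of norm below $Y^{1-\eps}$, which is negligible. Each of the others arises from $O(Y^\eps)$ ideals $\ff$. We obtain at least $Y^{1.68-2\eps}$ distinct characters $\chi$. No nontrivial automorphism of $K$ fixes the conductor of such a character, so $\Ind_K^\Q\chi$ is irreducible. Its conductor is at most $X$, and it arises from at most $n$ of the characters.
\end{proof}

Propositions \ref{class}(3), \ref{upper} and \ref{lower} prove Theorem \ref{thmB}(2).

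\subsection{Self-dual case}

Let $K/F$ be a quadratic extension with $[F:\Q]=m$ and nontrivial automorphism $\tau$. We view characters of $G_K$ as Hecke characters. Then $\chi^\tau=\chi^{-1}$ if and only if $\chi$ is trivial on norms, that is, if and only if $\chi|_{\A_F^\times}$ is $1$ or $\eta$. In the first case we call $\chi$ a \emph{ring class character}. The representation $\Ind_K^F\chi$ is then orthogonal.

The conductor of a ring class character has the form $\fc\OO_K$ for an ideal $\fc$ of $\OO_F$. At primes unramified in $K/F$, this holds because the conductor is stable under $\tau$. At ramified primes it follows from the identity $U_K^{2j}=U_F^jU_K^{2j+1}$ between local unit groups. Let $H(K,\fc)$ be the number of ring class characters of conductor $\fc\OO_K$, and put
$$S_{F,\fc}(X):=\sum_{[K:F]=2,\ D_K(\nm\fc)^2\le X}H(K,\fc).$$
On the local units, such a character factors through $(\OO_K/\fc\OO_K)^\times/(\OO_F/\fc)^\times$. This group has order $\nm\fc\prod_{\fp\mid\fc}(1-\eta(\fp)/\nm\fp)$, so
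\begin{equation}\label{Hbound}
H(K,\fc)\ll h_K(\nm\fc)^{1+\eps}.
\end{equation}

\begin{lemma}\label{reduce}
If $n\ge3$ is odd, then $N_n^{\irr,\sd}(X)\ll X^{1+\eps}$. If $n=2m$, then
$$N_n^{\irr,\sd}(X)=\sum_F\frac1{2|\Aut F|}\sum_\fc S_{F,\fc}(X)+O(X^{1+\eps}),$$
where $F$ runs over the isomorphism classes of all fields of degree $m$.
\end{lemma}

\begin{proof}
By Proposition \ref{class}, we may count conjugacy classes of regular pairs $(K,\chi)$ with self-dual induction. Such a pair is conjugate to $(K,\chi^{-1})$, so $\chi^\tau=\chi^{-1}$ for some $\tau\in\Aut K$. Since only the identity fixes $\chi$, the element $\tau$ is unique and $\tau^2=1$. Regularity excludes $\chi^2=1$, so $\tau\ne1$. This is impossible for odd $n$. For even $n$, let $F$ be the fixed field of $\tau$.

First consider the pairs with $\chi|_{\A_F^\times}=\eta$. The ideal $\ff=\ff(\chi)$ is stable under $\tau$ and divisible by every prime of $K$ ramified over $F$. It follows that $Q=D_F^2\nm\fd_{K/F}\nm\ff$ is squarefull, so it takes $O(X^{1/2})$ values. Given $Q$, there are $O(Q^\eps)$ choices of $(F,K,\ff)$. The quotient of two characters with the same data is a ring class character of conductor dividing $\ff$. By (\ref{Hbound}), there are $O(Q^\eps(D_K\nm\ff)^{1/2})=O(Q^{1/2+\eps})$ of these. So this case contributes $O(X^{1+\eps})$.

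The remaining pairs come from ring class characters. For fixed $F$, the characters $\chi$ and $\chi^\tau$ give the same pair up to isomorphism over $F$. By Proposition \ref{class}(1), $\Aut F$ acts freely on these isomorphism classes. So the sum in the statement counts each conjugacy class of regular pairs once. The irregular pairs in it contribute $O(X^{1+\eps})$, by Proposition \ref{class}(2).
\end{proof}

\begin{lemma}\label{limit}
The limit $s_{F,\fc}:=\lim_{X\to\infty}X^{-3/2}S_{F,\fc}(X)$ exists. It is zero unless $F$ is totally real, and in that case
$$\sum_\fc s_{F,\fc}=\frac{4\,\kappa_F\,\zeta_F(2)}{3(4\pi)^m\,\zeta_F(3)^2\,D_F^{5/2}}.$$
\end{lemma}

\begin{proof}
As $K/F$ runs over the quadratic extensions which are not CM extensions, $\Reg_K\to\infty$. For non-CM fields $K$ this is Proposition \ref{classical}(2). If $K$ is a CM field with maximal real subfield $K^+\ne F$, then $K=FK^+$ and $\Reg_K\gg\Reg_{K^+}$, so we apply the same result to $K^+$. By (\ref{Hbound}), Proposition \ref{classical}(1) and Lemma \ref{uniform}, these extensions contribute $o(X^{3/2})$.

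Now let $K/F$ be a CM extension. Discarding finitely many $K$, we may assume that $K/F$ ramifies at an odd prime and that the only roots of unity in $K$ are $\pm1$. Suppose that $\alpha\in K^\times$ generates an ideal extended from $F$. Then $\alpha/\bar\alpha$ is a root of unity. It cannot be $-1$, since then $K=F(\sqrt{\alpha^2})$ would be unramified over $F$ at all odd primes. So $\alpha\in F$.

It follows that $\OO_K^\times=\OO_F^\times$ and that $\mathrm{Cl}_F$ injects into $\mathrm{Cl}_K$. It also follows that the ring class characters of conductor dividing $\fc\OO_K$ are the characters of an extension of $\mathrm{Cl}_K/\mathrm{Cl}_F$ by $(\OO_K/\fc\OO_K)^\times/(\OO_F/\fc)^\times$. M\"obius inversion and the class number formula give
$$H(K,\fc)=\frac{h_K}{h_F}\prod_\fp g_{\fp,v_\fp(\fc)}(\eta(\fp)),\qquad\frac{h_K}{h_F}=\frac2{(2\pi)^m}(D_F\nm\fd_{K/F})^{1/2}L(1,\eta).$$
Here, for $q=\nm\fp$ and $u\in\{0,\pm1\}$, the numbers $g_{\fp,j}(u)\ge0$ are defined by
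$$\sum_{j\ge0}g_{\fp,j}(u)t^j=\frac{(1-t)(1-ut)}{1-qt}.$$
Apply Proposition \ref{dat} with $Y=X/(D_F\nm\fc)^2$. Partial summation yields
$$s_{F,\fc}=\frac{4\kappa_F}{3(4\pi)^m\zeta_F(2)D_F^{5/2}}\,(\nm\fc)^{-3}\prod_\fp\mu_\fp(g_{\fp,v_\fp(\fc)}).$$
The sum over $\fc$ is an Euler product. Taking $t=q^{-3}$, its factor at $\fp$ is
$$\frac{1-q^{-3}}{1-q^{-2}}\Big(\frac{q(1+q^{-2})}{q+1}+\frac1{q+1}\Big)=\Big(\frac{1-q^{-3}}{1-q^{-2}}\Big)^2.$$
The product of these factors is $\zeta_F(2)^2/\zeta_F(3)^2$.
\end{proof}

\begin{theorem}\label{irrsd}
Theorem \ref{thmB}(1) holds. For even $n$, almost all irreducible self-dual representations are induced from ring class characters of CM extensions, and so are defined over $\R$.
\end{theorem}

\begin{proof}
By (\ref{Hbound}), Proposition \ref{classical}(1) and Lemma \ref{uniform},
$$X^{-3/2}S_{F,\fc}(X)\ll D_F^{-3/2+\eps}(\nm\fc)^{-2+\eps}$$
uniformly in $X$, $F$ and $\fc$. We have $\zeta_F(2-\eps)\le\zeta(2-\eps)^m$. So the right side is summable over $F$ and $\fc$, by Proposition \ref{mult}. Dominated convergence lets us take the limit term by term in Lemma \ref{reduce}, and Lemma \ref{limit} gives (\ref{gamma}). Its proof shows that only CM extensions contribute.
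\end{proof}

\begin{theorem}\label{totalsd}
Theorem \ref{thmA}(2) holds.
\end{theorem}

\begin{proof}
A self-dual representation is uniquely a sum of irreducible self-dual representations and of terms $\sigma\oplus\sigma^\vee$, with $\sigma$ irreducible and not self-dual. By Proposition \ref{upper} and the count of Dirichlet characters, the terms $\sigma\oplus\sigma^\vee$ have counting function $O(X)$. The irreducible self-dual terms have counting function $O(X^{1+\eps})$ in odd dimension and $O(X^{3/2})$ in even dimension.

By Proposition \ref{prod}(1), the representations with fewer than $k=\lfloor n/2\rfloor$ terms of the last kind contribute $O(X^{3/2}(\log X)^{k-2})$. The others are sums of $k$ irreducible self-dual representations of dimension $2$ and, for odd $n$, one character of order at most $2$. Formula (\ref{gamma}) gives $\gamma_2=\pi/(36\zeta(3)^2)$, and Proposition \ref{prod}(2) gives the stated asymptotic. By Theorem \ref{irrsd}, restricting to summands defined over $\R$ does not change the main term.
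\end{proof}

\subsection{Algebraic tori}\label{subtori}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $T$ be counted by $N_n^{\tor}(X;H)$, and let $R$ be the product of the primes ramified in its splitting field. At each such prime, the exponent of the conductor is at least the codimension of the inertia invariants, which is at least $a(H)$. So $R\le X^{1/a(H)}$. The splitting field has degree $|H|$ and determines $T$ up to $O_H(1)$ choices. By Proposition \ref{mult},
$$N_n^{\tor}(X;H)\ll\sum_{R\le X^{1/a(H)}}R^\eps\ll X^{1/a(H)+\eps}.$$
Summing over the finitely many conjugacy classes of $H$ gives $N_n^{\tor}(X)\ll X^{1+\eps}$. The products of $\mathbb G_m^{n-1}$ with the norm one tori of quadratic fields give $N_n^{\tor}(X)\gg X$.
\end{proof}

\begin{thebibliography}{Lee21b}
\small
\bibitem[Amb14]{Amb14} C. Ambrose, Artin's primitive root conjecture and a problem of Rohrlich, Math. Proc. Cambridge Philos. Soc. 157 (2014).
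\bibitem[Dat93]{Dat93} B. Datskovsky, A mean-value theorem for class numbers of quadratic extensions, Contemp. Math. 143 (1993), 179--242.
\bibitem[Duk98]{Duk98} W. Duke, Bounds for arithmetic multiplicities, Proc. ICM Berlin, Vol. II (1998).
\bibitem[EV05]{EV05} J. Ellenberg and A. Venkatesh, Counting extensions of function fields with bounded discriminant and specified Galois group, Progr. Math. 235 (2005).
\bibitem[Erd35]{Erd35} P. Erd\H{o}s, On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\varphi$-function, Quart. J. Math. 6 (1935).
\bibitem[Fri89]{Fri89} J. Friedlander, Shifted primes without large prime factors, in: Number Theory and Applications, Kluwer, 1989.
\bibitem[JOP26]{JOP26} K. Jeong, G. Oh and J. Park, Counting elliptic curves over $\Q$ by conductor, arXiv:2612.24983.
\bibitem[Lee21a]{Lee21a} J. Lee, Counting algebraic tori over $\Q$ by Artin conductor, arXiv:2104.02855.
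\bibitem[Lee21b]{Lee21b} J. Lee, Counting $3$-dimensional algebraic tori over $\Q$, arXiv:2108.09001.
\bibitem[Lee26]{Lee26} J. Lee, An upper bound for counting algebraic tori over $\Q$ by Artin conductor, arXiv:2608.03651.
\bibitem[McK11]{McK11} D. McKinnon, Vojta's conjecture implies the Batyrev--Manin conjecture for K3 surfaces, Bull. Lond. Math. Soc. 43 (2011).
\bibitem[Ope26]{Ope26} OpenAI, preprint on Vojta's conjecture (2026), cited here through \cite{JOP26}.
\bibitem[Roh13]{Roh13} D. Rohrlich, Self-dual Artin representations, in: Automorphic Representations and $L$-functions, Tata Inst. Fund. Res. Stud. Math. 22 (2013).
\bibitem[Sch95]{Sch95} W. M. Schmidt, Number fields of given degree and bounded discriminant, Ast\'erisque 228 (1995).
\bibitem[Sie44]{Sie44} C. L. Siegel, The average measure of quadratic forms with given determinant and signature, Ann. of Math. 45 (1944).
\bibitem[Sil84]{Sil84} J. Silverman, An inequality relating the regulator and the discriminant of a number field, J. Number Theory 19 (1984).
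\bibitem[Voj98]{Voj98} P. Vojta, A more general $abc$ conjecture, Int. Math. Res. Not. (1998).
\bibitem[Wan21]{Wan21} J. Wang, Malle's conjecture for $S_n\times A$ for $n=3,4,5$, Compos. Math. 157 (2021).
\end{thebibliography}

\end{document}
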